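\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Gpd}{\mathit{Gpd}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Perm}{\widetilde{\Sigma}}
\newcommand{\gce}{\mathit{ge}}

\title{Braided monoidal groupoids and their group completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
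We prove that every double loop space is the group completion of a braided monoidal groupoid, and that braided monoidal groupoids model the whole homotopy theory of double loop spaces. This follows from a Kan--Thurston theorem for algebras over operads: every non-unital $E_2$ or $E_\infty$ space receives a natural acyclic map from an aspherical one.
\end{abstract}

\maketitle

\section{Introduction}

The nerve of a braided monoidal category is an $E_2$ space, so its group completion is a double loop space. Fiedorowicz, Stelzer and Vogt \cite{FSV13} proved that every double loop space is obtained like this, extending Thomason's theorem on symmetric monoidal categories and infinite loop spaces \cite{Tho95}. Solberg \cite{Sol} carried their method over to categories whose braiding need not be invertible, and \cite{FSV16} treats all $\Sigma$-free operads of categories. In these results the categories are built as homotopy colimits, and their higher homotopy is carried by non-invertible morphisms.

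The examples that motivate the subject are of a different kind. Braid groups, symmetric groups and general linear groups form monoidal \emph{groupoids}. Their nerves are aspherical, and all the higher homotopy is created by group completion. For instance, the braid groups give $\Omega^2S^2$ \cite{Seg73}. We show that every double loop space, and every infinite loop space, has a description of this kind. Let $\Br\text{-}\Gpd$ be the category of braided strict monoidal groupoids, and let $\gce$ be the class of morphisms that become equivalences after group completion. Recall that a map is acyclic if its homotopy fibers have the homology of a point. The following summarizes Theorem~\ref{theorem main} and Corollary~\ref{corollary loc}.

\begin{theorem*}
For every non-unital $E_2$ space $X$ there is a natural acyclic $E_2$ map $RX\to X$ with $RX$ aspherical. The group completion of the nerve gives an equivalence
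$$(\Br\text{-}\Gpd)[\gce^{-1}]\simeq \mathrm{Ho}(\text{double loop spaces}).$$
The same holds for $E_\infty$ spaces, permutative groupoids and infinite loop spaces.
\end{theorem*}

Thus braided monoidal groupoids model all pointed simply connected homotopy types. Moreover, every connected double loop space is the plus construction of each member $G_n$, $n\geq 1$, of a family of groups with a braided block sum (Corollary~\ref{corollary plus}). The analogous statements for $n$-fold loop spaces are false when $3\leq n<\infty$ (Remark~\ref{remark sharp}).

Without the operad action, the first assertion is the theorem of Kan and Thurston \cite{KT76}; see also \cite{BDH,Mau}. For single loop spaces, McDuff \cite{McD} showed that discrete monoids already suffice. That symmetric monoidal groupoids model connective spectra is stated in the preprint \cite{FK}, as a corollary of a model structure on multicategories; we do not use this. To our knowledge the braided statements are new, and so is the existence of the acyclic maps in both cases.

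The difficulty is that the Kan--Thurston construction rests on amalgamated products of groups. A cell attached to an algebra brings with it all its products with other cells, and the result is no longer an amalgam. It is a cube complex of groups, and we show that it is nonpositively curved. For $E_2$ spaces this comes down to the fact that the curve complex of a punctured disc is a flag complex. The Helly property of CAT(0) cube complexes then allows us to repeat the process. Cube complexes were used for the ordinary Kan--Thurston theorem by Leary \cite{Lea}, in a different way. Ours are closer to Farley's complexes for diagram groups \cite{Far}.

\subsection{Organization}
Section~\ref{section flag} introduces the class of flag operads and shows that it contains the non-unital $E_1$, $E_2$ and $E_\infty$ operads. In Section~\ref{section main} we state the main theorem for this class, derive its consequences, and prove it. The central step is Proposition~\ref{prop key}, which says that the class is closed under adjoining constants.

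\section{Flag operads}\label{section flag}

Spaces are simplicial sets, $\cS$ is their category, and \emph{fiber} always means homotopy fiber. A space is \emph{discrete} if it is weakly equivalent to a set, with which we then identify it. It is \emph{aspherical} if $\pi_n$ vanishes for $n\geq2$ at all base points; it may be empty or disconnected. A map of aspherical spaces has discrete fibers exactly when it is $\pi_1$-injective at all base points.

A map is acyclic exactly when it induces an isomorphism in homology for every local coefficient system on its target \cite{HH}. Acyclic maps are therefore closed under composition and homotopy colimits, and by their definition also under finite products. An acyclic map that induces isomorphisms on fundamental groups is a weak equivalence.

Let $\cI$ be the category of finite sets and injections. Graphs have no loops or multiple edges, and a \emph{$J$-clique} in a graph is a $J$-tuple of distinct, pairwise adjacent vertices. A functor $K\colon \cI^{\mathrm{op}}\to\cS$ is a \emph{flag complex} if each $K_J$ is discrete and there is a graph with vertex set $K_{\{1\}}$ such that the restriction map $K_J\to (K_{\{1\}})^J$ is a bijection onto the set of $J$-cliques, for all $J$. We identify a flag complex with its graph.

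Let $Q$ be an operad in $\cS$, and write $Q\text{-}\cS$ for its category of algebras. The operad is \emph{$\Sigma$-free} if $\Sigma_k$ acts freely on $Q(k)$ for all $k$. It has \emph{isolated identity} if $Q=\{\id\}\sqcup\bar Q$, where $\bar Q$ is a union of components that is closed under the partial compositions $\circ_i$. Assume that $Q$ has both properties.

Our trees are finite, rooted and non-planar, as usual for operads. The root and the leaves are edges, and an edge with a vertex at both ends is \emph{inner}. A vertex $v$ has a set $\inp(v)$ of input edges, which may be empty. We allow the trivial tree, which has no vertex and whose only edge is both root and leaf. An edge $e'$ lies \emph{above} $e$ if $e'\neq e$ and the path from $e'$ to the root contains $e$. A \emph{$Q$-tree} is a tree in which each vertex $v$ is decorated by an element of $\bar Q(\inp(v))$, all of the same simplicial degree. Since $Q$ is $\Sigma$-free, a $Q$-tree has no non-trivial automorphisms.

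Let $T_J(Q)$ be the space of isomorphism classes of $Q$-trees with a \emph{$J$-marking}, that is, an injection from $J$ to the set of edges whose image contains all inner edges. This is a functor of $J\in\cI^{\mathrm{op}}$: we restrict the marking, and use the composition of $Q$ to contract the inner edges that lose their mark. In particular
$$T_\emptyset(Q)=\coprod_{k\geq0}Q(k)/\Sigma_k .$$
For a point $q$ of this space, put
$$K(q)_J=\fib_q\big(T_J(Q)\to T_\emptyset(Q)\big).$$
A \emph{flag operad} is a $\Sigma$-free operad $Q$ with isolated identity such that every $Q(k)$ is aspherical and every $K(q)$ is a flag complex. We call the vertices of $K(q)$ the \emph{cuts} of $q$. Apart from the root and the leaves, they are the ways of writing $q$ as a composite $q'\circ_iq''$ up to homotopy.

For a $\Sigma$-free operad $P$, let $P^\circ$ be the suboperad with $P^\circ(0)=\emptyset$, $P^\circ(1)=\{\id\}$ and $P^\circ(k)=P(k)$ for $k\geq2$. It has isolated identity. If $P$ is an $E_n$ operad, we call $P^\circ$-algebras \emph{non-unital $E_n$ spaces}. For the operad $P^\circ$, the complex $K(\id)$ is a single vertex, and for $q\in P(k)$ with $k\geq2$ we have
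\begin{equation}\label{eq cuts}
K(q)_J\simeq\coprod_\tau\fib_q\Big(\prod_{v\in\tau}P(\inp(v))\to P(k)\Big).
\end{equation}
Here $\tau$ runs over the isomorphism classes of $J$-marked trees with leaves numbered $1,\dots,k$ and at least two inputs at each vertex. So whether $P^\circ$ is a flag operad depends only on the weak equivalence class of $P$.

\begin{example}\label{example sym}
A tree as in \eqref{eq cuts} is determined by recording, for each edge, the set of leaves equal to it or above it. A family of non-empty subsets of $\{1,\dots,k\}$ that contains the singletons and the whole set arises in this way exactly when its members are pairwise nested or disjoint.

If $P$ is an $E_\infty$ operad, the fibers in \eqref{eq cuts} are contractible. So $K(q)$ is the flag complex whose vertices are the non-empty subsets, two distinct ones being adjacent when they are nested or disjoint. If $P$ is the associative operad, then $q$ is a linear order, and $K(q)$ is the induced subgraph on the intervals. In both cases $P^\circ$ is a flag operad.
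\end{example}

\begin{example}\label{example braid}
We show that $P^\circ$ is a flag operad for every $E_2$ operad $P$. We may take $P$ to be the singular complex of the little discs operad, where in arities $k\geq 2$ the closed little discs are disjoint and lie in the open unit disc. Then $P(k)$ is connected and aspherical, and its fundamental group is the pure braid group $PB_k$.

Fix $q\in P(k)$ with $k\geq2$, and puncture the closed unit disc at the centers of the discs of $q$. Let $\Gamma$ be the graph of isotopy classes of simple closed curves enclosing at least one puncture, where distinct classes are adjacent if they have disjoint representatives. We claim that $K(q)$ is the flag complex $\Gamma$.

On fundamental groups, the map in \eqref{eq cuts} is the cabling homomorphism $\prod_vPB_{\inp(v)}\to PB_k$. It is injective, because the component at $v$ is recovered by keeping one strand for each input of $v$ and deleting the others. So the summand indexed by $\tau$ is discrete, and is the $PB_k$-set of cosets of the cabled braids. A point in it is given by a nested system of round discs, one for each edge of $\tau$, and a path in $P(k)$ from the innermost discs to $q$. Extend the motion of the centers to an isotopy of the unit disc that fixes the boundary, and let it carry along the boundary circles of the marked discs. The result is a $J$-clique in $\Gamma$. This assignment is $PB_k$-equivariant and natural in $J$.

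To see that it is bijective, we use standard facts about surfaces \cite[Chapters~1--3]{FM}. A clique is represented by a system of pairwise disjoint curves, unique up to ambient isotopy. The sets of punctures enclosed by these curves are distinct, so they determine a marked tree $\tau$. By the classification of surfaces, $PB_k$ acts transitively on the cliques with a given $\tau$.

It remains to check that a pure braid fixing the clique of a nested round system is cabled. Such a braid is represented by a homeomorphism fixing the curves pointwise. It is therefore a product of mapping classes supported on the complementary pieces, which correspond to the vertices of $\tau$. The pure mapping class group of the piece at $v$ is generated by the cabled copy of $PB_{\inp(v)}$ and the Dehn twists about its inner boundary curves. The twist about such a curve is the product of the cabled full twists of all the vertices inside the curve, so it is cabled too. This proves the claim.
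\end{example}

\subsection{Operadic interpretation of monoidal groupoids}\label{subsection gpd}
Let $N$ be the nerve functor. For an operad $P$ in $\cS$, a \emph{$P$-groupoid} is a small groupoid $\cG$ with an action of $P$ on $N\cG$. These form a full subcategory $P\text{-}\Gpd$ of $P\text{-}\cS$. The fundamental groupoid functor $\Pi$ is left adjoint to $N$ and preserves finite products. Hence $P$-groupoids are the same as $\Pi P$-algebras in groupoids. For a $P$-algebra $Y$, the groupoid $\Pi Y$ is a $P$-groupoid and the unit $Y\to N\Pi Y$ is a map of $P$-algebras. It is a weak equivalence if $Y$ is aspherical.

Let $\Br$, $\Br^+$ and $\Perm$ be the operads of categories whose algebras are the braided strict monoidal, the weak braided strict monoidal, and the permutative categories. In each case the objects in arity $k$ are the elements of $\Sigma_k$. The morphisms $g\to h$ are the braids with permutation $hg^{-1}$ for $\Br$, and the positive ones among them for $\Br^+$. In $\Perm(k)$ there is exactly one morphism $g\to h$. The operads $N\Br$ and $N\Br^+$ are $E_2$ operads, and $N\Perm$ is an $E_\infty$ operad \cite[Section~8]{FSV13}. A weak braiding on a groupoid is a braiding, so $N\Br\text{-}\Gpd$ and $N\Br^+\text{-}\Gpd$ are both the category $\Br\text{-}\Gpd$ of braided strict monoidal groupoids and strict braided functors.

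Let $P$ be one of these three nerves. Then $P(0)$ and $P(1)$ are points, and the forgetful functor from $P$-algebras to $P^\circ$-algebras has a left adjoint $Y\mapsto Y_+$, which adds a disjoint unit. Every $P$-algebra $X$ is a simplicial monoid, so it has a classifying space $BX$ and a group completion $\Omega BX$. We write $\gce$ for the class of maps of $P$-algebras that induce a weak equivalence on classifying spaces. By the recognition principle, $(P\text{-}\cS)[\gce^{-1}]$ is the homotopy category of double loop spaces in the first two cases, and of infinite loop spaces in the third; see \cite{May}, \cite[Section~8]{FSV13} and \cite[Section~5.2.6]{HA}.

\section{Aspherical models for algebras over flag operads}\label{section main}

\subsection{The Kan--Thurston theorem for algebras}
By Examples~\ref{example sym} and~\ref{example braid}, the following theorem applies to non-unital $E_1$, $E_2$ and $E_\infty$ spaces.

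\begin{theorem}\label{theorem main}
Let $Q$ be a flag operad. There are a functor $R\colon Q\text{-}\cS\to Q\text{-}\cS$ and a natural map of $Q$-algebras $RX\to X$ such that, for every $X$, the space $RX$ is aspherical and the map is acyclic.
\end{theorem}

\begin{corollary}\label{corollary loc}
Let $P$ be $N\Br$, $N\Br^+$ or $N\Perm$. The nerve induces an equivalence
$$(P\text{-}\Gpd)[\gce^{-1}]\simeq(P\text{-}\cS)[\gce^{-1}],$$
both of ordinary and of $\infty$-categorical localizations. Thus braided monoidal groupoids model all double loop spaces, and permutative groupoids model all infinite loop spaces.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{theorem main} to $P^\circ$. For a $P$-algebra $X$ we get natural maps of $P$-algebras
$$(RX)_+\to X_+\to X .$$
The first is acyclic, and so are its finite powers. It therefore induces an acyclic map of classifying spaces. This map is an isomorphism on fundamental groups, since these are the group completions of the monoids of components. So it is a weak equivalence. The map $B(X_+)\to BX$ is the weak equivalence from the fat realization of the bar construction of $X$ to its ordinary realization. Hence $(RX)_+\to X$ is in $\gce$.

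Put $FX=\Pi((RX)_+)$. Since $RX$ is aspherical, we have a natural zigzag
$$X\leftarrow (RX)_+\to NFX$$
of maps in $\gce$. In particular $F$ preserves $\gce$. If $X=N\cG$, the left map factors through the right one by adjunction. This gives a natural map $FN\cG\to\cG$, which is in $\gce$ by the two-out-of-three property. So $F$ and $N$ become mutually inverse after localization.
\end{proof}

Together with Solberg's equivalence \cite{Sol}, this shows that the inclusion of braided monoidal groupoids into weak braided monoidal categories becomes an equivalence once $\gce$ is inverted. One can also obtain groupoids of the same shape as the braid groupoid.

\begin{corollary}\label{corollary plus}
Let $X$ be a connected double loop space. There is a braided strict monoidal groupoid $\coprod_{n\geq0}G_n$, with object monoid $\mathbb N$ and automorphism groups $G_n$, and a morphism $\coprod_nNG_n\to X$ in the homotopy category of $E_2$ spaces, such that $NG_n\to X$ is acyclic for every $n\geq1$. In particular
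$$BG_n^+\simeq X\qquad\text{for all }n\geq1 .$$
The same holds for connected infinite loop spaces, permutative groupoids and $E_\infty$ spaces.
\end{corollary}

\begin{proof}
Represent $X$ by a $P$-algebra, with $P=N\Br$ or $P=N\Perm$. The positive integers form a $P^\circ$-algebra under addition. Put $Y=R(\mathbb N_{>0}\times X)$. Then $Y$ is a disjoint union of connected aspherical spaces $Y_n$, $n\geq1$, each with an acyclic map to $X$. Choose a vertex $x$ of $Y_1$. The full subgroupoid of $\Pi(Y_+)$ on the objects $x^{\otimes n}$, $n\geq0$, is a $P$-groupoid equivalent to $\Pi(Y_+)$. The required morphism is
$$\coprod_nNG_n\xrightarrow{\ \simeq\ }N\Pi(Y_+)\xleftarrow{\ \simeq\ }Y_+\to X .$$
Since $\pi_1X$ is abelian, an acyclic map to $X$ is the plus construction of its source.
\end{proof}

\begin{remark}\label{remark sharp}
The unit has to be left out in Theorem~\ref{theorem main}. The unit object of a monoidal groupoid has an abelian automorphism group, so any acyclic map out of its component is a weak equivalence.

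There is also no analogue for an $E_n$ operad $P$ with $3\leq n<\infty$. In this case the spaces $P(k)$ are simply connected, so $N\Pi P$ is an $E_\infty$ operad. The group completion of a $P$-groupoid is then an infinite loop space. This excludes the $n$-fold loop space $\Omega^n(S^n\vee S^n)$, because $S^n\vee S^n$ is not an $H$-space.
\end{remark}

We will construct $RX$ by repeatedly adjoining constants to the operad. Let $Q$ be a $\Sigma$-free operad with isolated identity, let $\varphi\colon Q(0)\to A$ be a map of spaces, and let
$$M=(Q(0)\times\Delta^1)\cup_\varphi A$$
be its mapping cylinder, with $Q(0)$ at the end $0$ and $A$ at the end $1$. Define $Q_\varphi$ to be the universal operad under $Q$ with an extension of $Q(0)\to Q_\varphi(0)$ to $M$. A $Q_\varphi$-algebra is thus a $Q$-algebra $X$ with an extension of $Q(0)\to X$ to $M$. In each simplicial degree we are freely adjoining a set of constants, so degreewise
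\begin{equation}\label{eq constants}
Q_\varphi(k)=\coprod_{j\geq0}Q(k+j)\times_{\Sigma_j}(M\smallsetminus Q(0))^j .
\end{equation}
It follows that $Q_\varphi$ is $\Sigma$-free with isolated identity, and that $M\subseteq Q_\varphi(0)$.

\subsection{Analysis of the cuts in $Q_\varphi$}
The theorem will follow from the next result and a relative form of the ordinary Kan--Thurston theorem.

\begin{proposition}\label{prop key}
Let $Q$ be a flag operad and let $\varphi\colon Q(0)\to A$ be a $\pi_1$-injective map to an aspherical space. Then $Q_\varphi$ is a flag operad.
\end{proposition}

The proof needs some facts about cube complexes of spaces. Let $\square$ be the following category. Its objects are the finite sets, and a morphism $I\to I'$ is an injection $u$ together with a function $I'\smallsetminus u(I)\to\{0,1\}$. Morphisms are composed as the corresponding face inclusions $(\Delta^1)^I\to(\Delta^1)^{I'}$. A \emph{cubical space} is a functor $Z\colon\square^{\mathrm{op}}\to\cS$, and $|Z|$ is its homotopy colimit. We regard cubical spaces as objects of the $\infty$-category of presheaves on $\square$. So maps between them are homotopy coherent, and their pullbacks are homotopy pullbacks.

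If $Z$ is a strict functor and each symmetric group $\Sigma_I$ acts freely on $Z_I$, then there is a natural equivalence
\begin{equation}\label{eq coend}
|Z|\simeq\int^{I\in\square}Z_I\times(\Delta^1)^I .
\end{equation}
Indeed, the coend is built by attaching the spaces $Z_I\times_{\Sigma_I}(\Delta^1)^I$ along the boundaries of the cubes, so it preserves weak equivalences between such functors. Projectively cofibrant functors have free actions, and for them \eqref{eq coend} holds because cubes are contractible.

Each $\varepsilon\in\{0,1\}^I$ gives a corner map $Z_I\to Z_\emptyset$. The \emph{link} of a point $z\in Z_\emptyset$ is
$$\Lk(z)_I=\coprod_{\varepsilon\in\{0,1\}^I}\fib_z\big(\varepsilon^*\colon Z_I\to Z_\emptyset\big).$$
It is a functor of $I\in\cI^{\mathrm{op}}$, by passing to the faces that contain the given corner. We call $Z$ \emph{nonpositively curved} if all its links are flag complexes. A map $Y\to Z$ of nonpositively curved cubical spaces is a \emph{local isometry} if $Y_\emptyset\to Z_\emptyset$ has discrete fibers and each link of $Y$ is mapped isomorphically onto an induced subgraph of the corresponding link of $Z$. Links commute with pullbacks. So the pullback of two local isometries is nonpositively curved, its links are intersections of induced subgraphs, and its projections are local isometries.

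Suppose that $Z$ is nonpositively curved and $Z_\emptyset$ is discrete. Then each $Z_I$ is a free $\Sigma_I$-set, and by \eqref{eq coend} the space $|Z|$ is a nonpositively curved cube complex in the usual sense, with the links just defined. We then call $Z$ itself a \emph{cube complex}, and we call it CAT(0) if it is connected and simply connected. We use the following standard properties of a CAT(0) cube complex $D$. They need neither local finiteness nor a bound on the dimension; see \cite[Appendix~B]{Lea}, \cite[Chapters~2 and~3]{Wise} and \cite{Rol}.
\begin{enumerate}
\item[(C1)] $D$ is contractible, and so is every non-empty convex subcomplex.
\item[(C2)] A local isometry from a connected nonpositively curved cube complex to $D$ is an isomorphism onto a convex subcomplex.
\item[(C3)] An intersection of convex subcomplexes is convex. Finitely many non-empty convex subcomplexes that meet pairwise have a common vertex.
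\end{enumerate}

The next lemma is a version of the developability theorem for nonpositively curved complexes of groups \cite[Chapter~III.$\mathcal C$]{BH}. Our complexes may be infinite dimensional, so we give a proof. It uses the idea of convex expansion from the theory of median graphs \cite{Mul}.

\begin{lemma}\label{lemma develop}
Let $Z$ be a nonpositively curved cubical space with $Z_\emptyset$ aspherical. Then $|Z|$ is aspherical. For each $z\in Z_\emptyset$ there are a CAT(0) cube complex $D$ and a local isometry $D\to Z$ such that
$$\fib_z(|Y|\to|Z|)\simeq|D\times_ZY|,$$
naturally in the cubical space $Y$ over $Z$.
\end{lemma}

\begin{proof}
Define a cubical space $HZ$ by $(HZ)_I=Z_{I\sqcup\{*\}}$. It has two face maps $d^0,d^1\colon HZ\to Z$. The functor $H$ has a left adjoint, which takes $C$ to the cubical space
$$I\mapsto C_I\sqcup C_I\sqcup\coprod_{i\in I}C_{I\smallsetminus\{i\}},$$
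as one checks on representables. For a cube complex $C$ this is the product $C\times[0,1]$. A point $e$ of $(HZ)_\emptyset$ gives a vertex $(\delta,e)$ of $\Lk(d^\delta e)$ for each $\delta\in\{0,1\}$. The map $d^\delta$ identifies the link of $e$ in $HZ$ with the induced subgraph on the neighbors of $(\delta,e)$. So $HZ$ is nonpositively curved and both $d^\delta$ are local isometries.

Suppose that $f\colon D\to Z$ is a local isometry from a CAT(0) cube complex, that $v$ is a vertex of $D$, and that $(\delta,e)$ is a vertex of $\Lk(fv)$ outside $\Lk(v)$. We enlarge $D$ so that this vertex is hit. Form $D\times_ZHZ$ using $d^\delta$, and let $C$ be the component of $(v,e)$. By (C2), $C$ embeds in $D$. So for each vertex $w$ of its image there is a unique vertex $(w,e_w)$ of $C$. Its link consists of the neighbors of $(\delta,e_w)$ that lie in $\Lk(w)$.

Since the links of $D$ are induced subgraphs of those of $Z$, the map $HD\to D\times_ZHZ$ is an isomorphism on links. Its image is therefore a union of components. This image does not contain $(v,e)$, so it misses $C$. In other words, $(\delta,e_w)$ lies outside $\Lk(w)$ for every $w$.

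Let $D'$ be obtained by gluing the end $C\times\{\delta\}$ of $C\times[0,1]$ to $D$. The adjoint of $C\to HZ$ extends $f$ to $D'$. At an old vertex $w$ in $C$, the new link is the induced subgraph of $\Lk(fw)$ on $\Lk(w)$ and $(\delta,e_w)$. At the opposite new vertex, the link is the cone on the link of $(w,e_w)$ in $C$. Since $C\to HZ$ is a local isometry, this cone maps isomorphically onto the induced subgraph on $(1-\delta,e_w)$ and some of its neighbors. The other links do not change. As $D'$ deformation retracts onto $D$, it is CAT(0), and $D'\to Z$ is a local isometry.

Start with a single vertex mapping to $z$, and proceed in countably many rounds. In each round, well-order the missing link vertices at the vertices present when the round begins. Go through them by transfinite recursion, applying the construction to those that are still missing and taking unions at limit stages. A union of such a chain is again a CAT(0) cube complex with a local isometry to $Z$, since cliques and loops are finite. In the end we obtain $f\colon D\to Z$, with $D$ CAT(0), which is an isomorphism on all links.

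This means that $D_I\simeq D_\emptyset\times_{Z_\emptyset}Z_I$ for each corner map. By cancellation, all the naturality squares of $f$ are pullbacks. Descent for spaces \cite[Theorem~6.1.3.9]{HTT} now gives $D_I\simeq|D|\times_{|Z|}Z_I$. Homotopy colimits commute with base change, so
$$|D\times_ZY|\simeq|D|\times_{|Z|}|Y| .$$
By (C1) this is the fiber of $|Y|\to|Z|$ over $z$. Likewise, the fiber of $Z_\emptyset\to|Z|$ over $z$ is the set $D_\emptyset$. Hence $\pi_n(|Z|,z)\cong\pi_n(Z_\emptyset,z)=0$ for $n\geq2$. Every component of $|Z|$ meets $Z_\emptyset$, so $|Z|$ is aspherical.
\end{proof}

Now let $Q$ and $\varphi$ be as in Proposition~\ref{prop key}. For finite sets $I$ and $J$, let $Z^J_I$ be the space of isomorphism classes of $Q$-trees with the following data:
\begin{itemize}
\item a labeling of some of the leaves by elements of $A$;
\item an injection from $J$ to the set of edges;
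\item an injection from $I$ to the set of output edges of vertices without inputs.
\end{itemize}
The images of the two injections may overlap, and together they must contain all inner edges. Thus each $i\in I$ singles out a constant $x_i\in Q(0)$ at the top of its edge.

The $0$-face in direction $i$ forgets the mark $i$. The $1$-face forgets the mark and deletes the vertex decorated by $x_i$, so that the edge becomes a leaf, which we label by $\varphi(x_i)$. Restriction in $J$ forgets marks. In all cases an inner edge left without any mark is contracted. These operations commute, so we have cubical spaces $Z^J$ depending functorially on $J\in\cI^{\mathrm{op}}$.

\begin{lemma}\label{lemma realize}
There is an equivalence $|Z^J|\simeq T_J(Q_\varphi)$, natural in $J$.
\end{lemma}

\begin{proof}
The group $\Sigma_I$ acts freely on $Z^J_I$, because $Q$-trees have no automorphisms. So we may use \eqref{eq coend}. Given a tree in $Z^J_I$ and $t\in(\Delta^1)^I$, form a $Q_\varphi$-tree as follows. Cap each leaf labeled $a$ by a vertex decorated by $a\in M$. Replace each decoration $x_i$ by $(x_i,t_i)\in M$. Then contract all inner edges not marked by $J$. Since $(x,0)=x$ and $(x,1)=\varphi(x)$ in $M$, this defines a simplicial map from the coend to $T_J(Q_\varphi)$, natural in $J$.

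We describe its inverse in a fixed simplicial degree. An element of the coend has a representative in which no $t_i$ is constant at $0$ or $1$, and this representative is unique up to renaming $I$. By \eqref{eq constants}, a decoration in a $Q_\varphi$-tree has the form $[q;m_1,\dots,m_j]$, uniquely up to $\Sigma_j$. Here each $m_r$ is either an element of $A$ or a pair $(x,t)$ with $t$ non-constant. If $q\neq\id$, decorate the vertex by $q$ and give it $j$ new input edges. The edge for $m_r$ is a labeled leaf in the first case. In the second it is capped by $x$ and receives a mark in $I$, with coordinate $t$. If $q=\id$, then $j=1$ and the vertex has no inputs. We then remove the vertex and treat its output edge in the same way, according to $m_1$. The two constructions are mutually inverse.
\end{proof}

\begin{lemma}\label{lemma links}
Each $Z^J$ is nonpositively curved, and $Z^J\to Z^\emptyset$ is a local isometry. If $z\in Z^\emptyset_\emptyset$ has underlying operation $q\in T_\emptyset(Q)$, then the fiber of $Z^J_\emptyset\to Z^\emptyset_\emptyset$ over $z$ is the set of $J$-cliques $\alpha$ of $K(q)$. As induced subgraphs of $\Lk(z)$, the links satisfy
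\begin{equation}\label{eq links}
\Lk(z,\alpha)=\bigcap_{j\in J}\Lk(z,\alpha_j).
\end{equation}
\end{lemma}

\begin{proof}
We first compute the fiber over $z$ of the map $Z^J_I\to Z^\emptyset_\emptyset$ that forgets all marks. Forgetting the leaf labels is a fiber bundle
\begin{equation}\label{eq vertices}
Z^\emptyset_\emptyset=\coprod_kQ(k)\times_{\Sigma_k}(A\sqcup\{*\})^k\longrightarrow T_\emptyset(Q),
\end{equation}
so strict pullbacks along it are homotopy pullbacks. Decompose $Z^J_I$ according to which marks in $I$ share an edge with which marks in $J$. Each summand is the pullback along \eqref{eq vertices} of a union of components of $T_S(Q)$, where $S$ is the corresponding quotient of $I\sqcup J$.

Call a cut of $q$ \emph{closed} if its marked edge is not a leaf and has no leaf above it. For two adjacent cuts, their tree with two marks tells us whether one lies above the other. Both properties can be read off from the tree of any clique containing these cuts. In such a tree, an edge is the output of a vertex without inputs exactly when it is closed and has no marked edge above it. Since $K(q)$ is a flag complex, our fiber is therefore the set of pairs of a $J$-clique $\alpha$ and an $I$-clique $\beta$ such that
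\begin{enumerate}
\item[(a)] each $\beta_i$ is closed;
\item[(b)] for all $i$ and $j$, either $\alpha_j=\beta_i$, or $\alpha_j$ is adjacent to $\beta_i$ and not above it;
\item[(c)] no $\beta_{i'}$ lies above a $\beta_i$.
\end{enumerate}
The case $I=\emptyset$ gives the assertion about $Z^J_\emptyset$.

Let $\Gamma_0$ be the graph of closed cuts, in which two cuts are joined if they are adjacent in $K(q)$ and neither lies above the other. Let $\Gamma_0(\alpha)$ be its induced subgraph on the cuts that satisfy (b) for all $j$. We have shown that the fiber over $(z,\alpha)$ of the corner map $Z^J_I\to Z^J_\emptyset$ for $\varepsilon=(0,\dots,0)$ is the set of $I$-cliques of $\Gamma_0(\alpha)$.

Next let $I=I_0\sqcup I_1$, and consider the map $Z^J_I\to Z^J_{I_0}$ given by the $1$-faces in the directions $I_1$. It factors as
$$Z^J_I\cong W\times Q(0)^{I_1}\xrightarrow{\ \id\times\varphi^{I_1}\ }W\times A^{I_1}\longrightarrow Z^J_{I_0}.$$
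Here $W$ is the space of trees in $Z^J_{I_0}$ with a chosen $I_1$-tuple of distinct unlabeled leaves, and the last map labels these leaves. That map is a covering, whose fiber is the set of $I_1$-tuples of distinct labeled leaves. For a tree with labels $a_\ell$, let $\Gamma_1$ be the graph with vertex set $\coprod_\ell\fib_{a_\ell}(\varphi)$, in which two vertices are joined if they belong to different leaves. The fibers of $\varphi$ are discrete by hypothesis. So the fiber of $Z^J_I\to Z^J_{I_0}$ over this tree is the set of $I_1$-cliques of $\Gamma_1$.

This description depends only on the labeled leaves, and these do not change when marks are forgotten. In particular the face maps give an equivalence
$$Z^J_I\simeq Z^J_{I_0}\times_{Z^J_\emptyset}Z^J_{I_1},$$
where the homotopy pullback uses the corner $(0,\dots,0)$ for $I_0$ and $(1,\dots,1)$ for $I_1$. Summing over all decompositions of $I$, we find that $\Lk(z,\alpha)$ is the flag complex of the join of the graphs $\Gamma_0(\alpha)$ and $\Gamma_1$. The graph $\Gamma_1$ does not depend on $\alpha$, and $\Gamma_0(\alpha)=\bigcap_j\Gamma_0(\alpha_j)$ is an induced subgraph of $\Gamma_0$. The remaining assertions follow.
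\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop key}]
By \eqref{eq vertices}, the space $Z^\emptyset_\emptyset$ is aspherical. The three lemmas then show that $T_\emptyset(Q_\varphi)\simeq|Z^\emptyset|$ is aspherical. Hence so is each $Q_\varphi(k)$, being a covering space of $Q_\varphi(k)/\Sigma_k$.

Every component of $T_\emptyset(Q_\varphi)$ contains a point $z$ of $Z^\emptyset_\emptyset$. Write $K'_J$ for the fiber of $T_J(Q_\varphi)\to T_\emptyset(Q_\varphi)$ over $z$. We must show that $K'$ is a flag complex. Choose $D\to Z^\emptyset$ as in Lemma~\ref{lemma develop} and put $D^J=D\times_{Z^\emptyset}Z^J$, so that $K'_J\simeq|D^J|$ naturally in $J$.

For a vertex $v$ of $D$, let $q_v\in T_\emptyset(Q)$ be the operation underlying its image. By Lemma~\ref{lemma links}, $D^J$ is a cube complex with a local isometry to $D$. Its vertices are the pairs $(v,\alpha)$ with $\alpha$ a $J$-clique of $K(q_v)$. By (C2) each component of $D^J$ embeds as a convex subcomplex of $D$, and by (C1) it is contractible. So $K'_J$ is the set of components of $D^J$.

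In particular, an element $C$ of $K'_{\{1\}}$ determines a convex subcomplex $\bar C$ of $D$ and, for each vertex $v$ of $\bar C$, a single cut $C(v)$ of $q_v$. The $J$-fold fiber power of $D^{\{1\}}$ over $D$ is the disjoint union of the intersections $\bigcap_j\bar C_j$, taken over all $J$-tuples $(C_j)$ in $K'_{\{1\}}$. By (C3) and (C1), each of these intersections is empty or connected. The map from $D^J$ to this fiber power is injective on vertices, and by \eqref{eq links} it is an isomorphism on links. So it is the inclusion of a union of components.

We conclude that $K'_J\to(K'_{\{1\}})^J$ is injective, and that the following conditions on a tuple $(C_j)$ are equivalent:
\begin{enumerate}
\item[(i)] it lies in $K'_J$;
\item[(ii)] the cuts $C_j(v)$ form a $J$-clique for some vertex $v$ of $\bigcap_j\bar C_j$;
\item[(iii)] $\bigcap_j\bar C_j$ is non-empty, and the cuts $C_j(v)$ form a $J$-clique for each of its vertices $v$.
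\end{enumerate}
Call $C$ and $C'$ adjacent if $(C,C')$ lies in $K'_{\{1,2\}}$. By (ii) no $C$ is adjacent to itself, so this defines a graph, and every element of $K'_J$ is a clique in it. Conversely, let $(C_j)$ be a clique. The subcomplexes $\bar C_j$ meet pairwise, so by (C3) they have a common vertex $v$. Applying (iii) to each pair shows that the cuts $C_j(v)$ are distinct and pairwise adjacent. By (ii) the tuple lies in $K'_J$.
\end{proof}

It remains to supply suitable maps $\varphi$. The following relative Kan--Thurston theorem is proved by the methods of \cite{BDH,Mau}. We include the argument because we need functoriality without base points.

\begin{lemma}\label{lemma KT}
Maps $U\to X$ with $U$ aspherical have a functorial factorization $U\to A\to X$ such that $A$ is aspherical, $U\to A$ is $\pi_1$-injective, and $A\to X$ is acyclic.
\end{lemma}

\begin{proof}
Every group $G$ embeds naturally in an acyclic group $mG$ \cite{KT76,BDH}. For a space $E$, let $G(E)$ be the group generated by the $1$-simplices of $E$, with a relation $d_1\sigma=d_0\sigma\cdot d_2\sigma$ for each $2$-simplex $\sigma$. It is the fundamental group of $E$ with a cone attached to its set of vertices. So it is the free product of the fundamental groups of the components of $E$ and a free group. Put $cE=N(mG(E))$. This is a pointed, aspherical and acyclic space, with a natural $\pi_1$-injective map $E\to cE$.

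For a diagram $V\leftarrow E\to V'$ of aspherical spaces, let $V\amalg^a_EV'$ be the double mapping cylinder of
$$V\times cE\longleftarrow E\longrightarrow V'\times cE .$$
Both maps are $\pi_1$-injective. By the theory of graphs of groups \cite[Section~1.B]{Hat}, the space $V\amalg^a_EV'$ is aspherical and contains $V$ as a $\pi_1$-injective subspace. Its projection to the double mapping cylinder of the original diagram is acyclic, being a homotopy colimit of acyclic maps.

For a semi-simplicial set $Y$, let $LY$ be the simplicial set obtained by freely adding degeneracies. We define functors $\Theta_n$ with aspherical values, together with natural acyclic maps $\Theta_nY\to\mathrm{sk}_nLY$. Put $\Theta_0Y=Y_0$ and
$$\Theta_nY=\Theta_{n-1}Y\amalg^a_EY_n,\qquad E=Y_n\times\Theta_{n-1}(\Delta[n]),$$
where $\Delta[n]$ is the semi-simplicial $n$-simplex, and $E\to\Theta_{n-1}Y$ comes from the functoriality of $\Theta_{n-1}$. By induction, $\Theta_nY$ maps acyclically to the double mapping cylinder of
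$$\mathrm{sk}_{n-1}LY\longleftarrow Y_n\times\partial\Delta^n\longrightarrow Y_n .$$
The contraction of $\Delta^n$ to its last vertex gives a natural weak equivalence from this space to $\mathrm{sk}_nLY$, extending the inclusion of $\mathrm{sk}_{n-1}LY$.

Regard a space $X$ as a semi-simplicial set and put $\Theta X=\bigcup_n\Theta_nX$. This space is aspherical. The natural map $\Theta X\to LX\to X$ is acyclic, because $LX\to X$ is a weak equivalence. Finally, let
$$A=U\amalg^a_{\Theta U}\Theta X .$$
It is aspherical and contains $U$ as a $\pi_1$-injective subspace. It maps acyclically to the double mapping cylinder of $U\leftarrow U\to X$, and hence to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem main}]
Given a $Q$-algebra $X$, we construct flag operads
$$Q=Q_0\subseteq Q_1\subseteq Q_2\subseteq\cdots$$
acting compatibly on $X$. Suppose that $Q_n$ is given. The space $Q_n(0)$ is aspherical, so Lemma~\ref{lemma KT} factors the structure map $Q_n(0)\to X$ as
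$$Q_n(0)\xrightarrow{\ \varphi_n\ }A_n\longrightarrow X .$$
Put $Q_{n+1}=(Q_n)_{\varphi_n}$. By Proposition~\ref{prop key} this is a flag operad. If $M_n$ is the mapping cylinder of $\varphi_n$, the acyclic map $M_n\to A_n\to X$ extends the action on $X$ to $Q_{n+1}$.

Define $RX=\bigcup_nQ_n(0)$. The constants of an operad form its initial algebra, so $RX$ is a $Q$-algebra and $RX\to X$ is a map of $Q$-algebras. Every step is functorial in $X$. The space $RX$ is an increasing union of aspherical spaces, so it is aspherical. Since
$$Q_n(0)\subseteq M_n\subseteq Q_{n+1}(0),$$
it is also the increasing union of the $M_n$. Each $M_n\to X$ is acyclic, and therefore so is $RX\to X$.
\end{proof}

\end{document}
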